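# Chaotic Spiking and the Onset of Tonic Spiking in the Two-Dimensional Rulkov Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discontinuous neuron map of Rulkov is analyzed for small, nonzero values of its slow parameter $\mu$. For $2<\alpha\le4$, fast–slow averaging predicts only silence and tonic spiking. It is proved that in this range the map has chaotic attractors throughout a band of the control parameter $\sigma$. The upper edge of the band is found with its sharp constant; for $\alpha<4$ it lies at a distance of order $\mu^{1/3}$ from the excitation threshold. For $\alpha>4$ the border between bursting and tonic spiking, previously known from simulations, is shown to be asymptotic to $\sigma=S(\alpha)/\log_{\alpha/4}(1/\mu)$, where $S$ is an explicit series. A full shift on interspike intervals is constructed near and below this border.

## I. Introduction

Maps make it possible to simulate very large networks of spiking cells. To interpret such simulations one has to know when a single cell fires regularly, when it bursts, and when it is chaotic. This paper addresses these questions for the model introduced by Rulkov [1],

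$$x_{n+1}=f(x_n,y_n),\qquad y_{n+1}=y_n-\mu(x_n+1-\sigma),\tag{1}$$

$$f(x,y)=\begin{cases}\alpha/(1-x)+y,&x\le0,\\ \alpha+y,&0<x<\alpha+y,\\ -1,&x\ge\alpha+y.\end{cases}\tag{2}$$

The bifurcation diagram in [1] rests on freezing $y$ and averaging over the fast cycle. It shows silence below $\sigma_{th}=2-\sqrt\alpha$. Above this threshold it shows only tonic spiking if $2<\alpha\le4$. If $\alpha>4$, it shows bursts up to a numerically located curve $L_{ts}$, with chaos in a thin layer around that curve. A rigorous treatment of the chaos was left open.

Shilnikov and Rulkov traced irregular activity in (1), and in a variant of it, to canards, using bifurcation analysis and simulation [2,3]. The model is commonly called the "nonchaotic" Rulkov map [4], although irregular spiking is seen numerically [5]. Proofs of chaos by snap-back repellers [6,7] concern a different model, with the smooth nonlinearity $\alpha/(1+x^2)$. We know of no earlier proof of chaos for (1) and no formula for $L_{ts}$.

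Three earlier ideas are relevant here. A reset reduces a planar neuron model to a one-dimensional adaptation map [8,9]. A fixed time step can distort the value of the adaptation variable at a spike [10]. Horseshoes can occur between bursting and spiking in differential equations [11].

The goal of this paper is to determine where stable tonic spiking sets in for $\mu>0$, and what precedes it. Section II introduces the return map. Section III proves that for $2<\alpha\le4$ part of the "tonic" region is robustly chaotic, and finds the upper edge of that part. Section IV treats $\alpha>4$ and locates $L_{ts}$.

## II. Return Map of a Single Cell

Throughout, $\sigma<1$, and only orbits with $\alpha+y_n>0$ are considered, so that the cases in (2) do not overlap. The letters $c,C$ denote positive constants independent of $\mu$ and $\sigma$. We write $X\asymp X'$ for $c\le X/X'\le C$. Put $a=\sqrt\alpha$. The fixed points of the fast map merge at $y_f=1-2a$.

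Start at a *reset* $(x_0,y_0)=(-1,y)$. Let $N$ be the first index with $x_{N-1}\ge\alpha+y_{N-1}$. Then $x_N=-1$, and $N$ is the interspike interval. The return map $R(y)=y_N$ satisfies

$$R(y)-y=-\mu\sum_{n<N}(x_n+1-\sigma).\tag{3}$$

A *tonic orbit* is a fixed point of $R$. It is *stable* if $R$ is differentiable there with $|R'|<1$. Its multipliers in the plane are then $0$ and $R'$.

Put $K=N-2$, and let $M$ be the first index with $x_M>0$. If $x_M<\alpha+y_M$, then $x_{M+1}=\alpha+y_M>\alpha+y_{M+1}$, so $K=M$. Otherwise $K=M-1$, and $x_M\ge\alpha+y_M$ forces $x_K=O(\mu)$. In both cases

$$x_n<0\ \ (n<K),\qquad -O(\mu)\le x_K<\alpha+y_K,\qquad x_{K+1}=\alpha+y_K+O(\mu).\tag{4}$$

The derivatives $p_n=\partial x_n/\partial y$ and $q_n=\partial y_n/\partial y$ start at $p_0=0$, $q_0=1$ and obey

$$p_{n+1}=\frac{\alpha\,p_n}{(1-x_n)^2}+q_n\quad(x_n<0),\qquad q_{n+1}=q_n-\mu p_n.\tag{5}$$

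Let $A=\mu\sum_{n\le K}p_n$, so that $R'=1-A-\mu p_{K+1}$. Suppose that $p_1,\dots,p_K>0$. Then $|q_K|\le1+A$. Also $p_{K+1}=q_K$ if $x_K>0$, and $p_{K+1}>q_K$ if $x_K<0$. Hence

$$R'\le1-A+O(\mu+\mu A),\qquad\text{with equality if }x_K>0.\tag{6}$$

At corners and jumps, derivatives are one-sided. Wherever (6) is used, $A/\mu$ is large, so the error is a small fraction of $A$.

**Lemma 1.** *Suppose that $N$ is finite and $p_1,\dots,p_K>0$ on an interval of values of $y$. Then $N(y)$ is nonincreasing there, with unit jumps. On each branch $I_N=\{y:N(y)=N\}$ the map $R$ is continuous, and it is rational on either side of the point where $x_K=0$. Along a whole branch, $x_K$ increases from a negative value $O(\mu)$ to $\alpha+y_K$.*

*Proof.* Since $f$ is continuous at $x=0$, $N$ is locally constant unless $x_{K+1}=\alpha+y_{K+1}$. This equality requires $x_K<0$. The derivative of $x_{K+1}-y_{K+1}$ is then $[\alpha(1-x_K)^{-2}+\mu]p_K>0$. So $N$ is unchanged slightly to the right. Slightly to the left, this iterate falls just short of $\alpha+y_{K+1}$ and takes over the role of $x_K$, and $N$ is larger by one. The rest follows from (4) and $p_K>0$. ∎

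## III. Chaotic Spiking for $2<\alpha\le4$

Put $\delta=\sigma-\sigma_{th}$ and $\ell=\ln(1/\mu)$. Let $\psi$ be the digamma function, and set

$$s_0=\frac1{a-1},\qquad s_1=s_0+1,\qquad s_r=\frac a{2-a}\quad(\alpha<4).$$

Define

$$\delta_c=\begin{cases}a\,[\psi(s_r)-\psi(s_0)]\left(\dfrac{\psi'(s_1)}{4\pi^2}\right)^{1/3}\mu^{1/3},&\alpha<4,\\[3mm] \dfrac23\left(\dfrac16-\dfrac1{\pi^2}\right)^{1/3}\mu^{1/3}\,\ell,&\alpha=4.\end{cases}\tag{7}$$

This is positive, because $s_r>s_0$ exactly when $\alpha>2$. Let $\delta_*=(\mu\ell)^{1/2}$ for $\alpha<4$ and $\delta_*=(\mu\ell^3)^{1/2}$ for $\alpha=4$. Note that $\delta_*/\delta_c\to0$ as $\mu\to0$.

**Theorem 1.** *Fix $\alpha\in(2,4]$ and $\varepsilon\in(0,1)$. There are $D,\delta_0>0$ such that the following holds for all small $\mu$.*

*(a) Let $D\delta_*\le\delta\le(1-\varepsilon)\delta_c$. There is a compact interval $Y$ above $y_f$ with $R(Y)\subset Y$ and $R'\le-1-\varepsilon$ on $Y$. Every orbit of $R$ starting in $[\min Y,0]$ enters $Y$. Lebesgue-almost every such orbit is distributed according to one of finitely many ergodic absolutely continuous invariant measures. For each of these measures, the Lyapunov exponent and the entropy of the sequence of interspike intervals are at least $\ln(1+\varepsilon)$ per spike.*

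*(b) Let $(1+\varepsilon)\delta_c\le\delta\le\delta_0$. Then there is a stable tonic orbit with reset in $(y_f,0)$.*

The proof needs the sum and the derivative along a slow passage by the fold. Use the variables

$$e=x-1+a,\qquad\zeta=y-y_f,\qquad m=1-e/a.$$

The reset is at $e_0=a-2$, and for $x_n\le0$ the map reads

$$e_{n+1}=e_n/m_n+\zeta_n,\qquad\zeta_{n+1}=\zeta_n-\mu(e_n-\delta).\tag{8}$$

We write $\zeta$ for the value at the reset and regard $R$ as a function of $\zeta$. The phase at which the spike is sampled is $s=a/e_K$. Define

$$(\nu,\kappa,\Lambda)=\begin{cases}\big(\pi\sqrt{a/\zeta},\ \ 1/(2\pi^2),\ \ \psi(s_r)\big),&\alpha<4,\\ \big(\tfrac\pi2\sqrt{a/\zeta},\ \ 2/\pi^2,\ \ \ln(2N/\pi)\big),&\alpha=4,\end{cases}$$

and $E(N,s)=a[\Lambda-\psi(s)+a-1]$.

**Lemma 2.** *Fix $C_0$, and suppose that*

$$0<\zeta\le\gamma,\qquad\mu\ell\le\gamma\zeta,\qquad0<\delta\le C_0\sqrt\zeta\,\ln(1/\zeta).\tag{9}$$

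*Then $p_1,\dots,p_K>0$ and*

$$N=(1+o(1))\,\nu,\tag{10}$$

$$R(\zeta)-\zeta=\mu\,[\delta N-E(N,s)+o(1)],\tag{11}$$

$$A=(1+o(1))\,\kappa\mu N^3\psi'(s),\tag{12}$$

*where $o(1)\to0$ uniformly as $\gamma\to0$. Along a whole branch, $s$ runs from $s_1+o(1)$ to $s_0+o(1)$.*

*Proof. Step 1: size of the steps.* Put $r_n=(e_n^2+\zeta)^{1/2}$. As long as $|\zeta_n-\zeta|\le\zeta/2$ and $x_n\le0$,

$$e_{n+1}-e_n=\frac{e_n^2}{a-e_n}+\zeta_n\asymp r_n^2.$$

Moreover $(e^2+\zeta)^{1/2}\asymp r_n$ for all $e\in[e_n,e_{n+1}]$. Indeed, the step is $O(r_n)$, and if $e_n<-\sqrt\zeta$ then $e_{n+1}\le e_n/2$.

Any sum $\sum r_n^{-k}$ is therefore comparable with $\int(e^2+\zeta)^{-1-k/2}de$ over the range traversed. The number of steps is $O(\zeta^{-1/2})$, and

$$\sum r_n=O(\ln(1/\zeta)),\qquad\sum r_n^{-1}=O(\zeta^{-1}),\qquad\sum r_n^{-2}=O(\zeta^{-3/2}).\tag{13}$$

By (8) and (9), $|\zeta_n-\zeta|=O(\mu\ell)=o(\zeta)$. By induction, the assumption on $\zeta_n$ holds up to the spike. The range of $s$ follows from (4) and Lemma 1, once $p_n>0$ is proved in Step 4.

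Introduce, for $n\le K$,

$$V_n=e_n^2/a+\zeta_nm_n\asymp r_n^2,\qquad Q_n=\sum_{j=1}^n1/V_j.$$

For small $\eta$, on steps with $|e_n|\le\eta$, both $e_{n+1}-e_n$ and $V_n$ equal $(e^2/a+\zeta)(1+O(\eta)+o(1))$ throughout the step. Only $O(1/\eta)$ steps have $|e_n|>\eta$. Comparison with Riemann sums gives

$$N\sim\int\frac{de}{e^2/a+\zeta}=\nu,\qquad aQ_K\sim a\int\frac{de}{(e^2/a+\zeta)^2}=\kappa\nu^3.\tag{14}$$

The integrals are over $\mathbb R$ if $\alpha<4$ and over $(0,\infty)$ if $\alpha=4$. This proves (10).

*Step 2: the two ends.* For $\zeta_n=0$, the map (8) lowers $a/e$ by exactly one. Thus, for each fixed $i$,

$$e_{K-i}=\frac a{s+i}+o(1),\qquad V_{K-i}=\frac a{(s+i)^2}+o(1).$$

If $\alpha<4$, then also $e_i=-a/(s_r+i)+o(1)$ and $V_i=a/(s_r+i)^2+o(1)$. If $\alpha=4$, then $e_0=0$ and $V_0=\zeta$.

*Step 3: the sum.* Direct substitution in (8) gives, for $n<K$,

$$V_n/m_n^2=\rho_nV_{n+1},\qquad\rho_n=1+\mu\,m_{n+1}(e_n-\delta)/V_{n+1}.\tag{15}$$

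By (13) and (9), $\sum|\rho_n-1|=O(\mu\ell/\zeta)=o(1)$.

Fix a large $j$. Take logarithms in (15) and sum over $j'\le n<K-j$, where $j'=j$ if $\alpha<4$ and $j'=0$ if $\alpha=4$. We have $-2\ln m_n=2e_n/a+O(e_n^2)$. Over this range,

$$\sum e_n^2\le C(e_{K-j}-e_{j'})=O(1/j)+o(1).$$

Hence

$$\sum_{j'\le n<K-j}e_n=\frac a2\ln\frac{V_{K-j}}{V_{j'}}+O(1/j)+o(1).$$

If $\alpha<4$, the logarithm is $O(1/j)+o(1)$. The omitted terms with $n\le K$ add up to $a[\psi(s_r)-\psi(s)]+O(1/j)+o(1)$.

If $\alpha=4$, the logarithm is $\ln(2/(j^2\zeta))$ and the omitted terms add up to $2\ln j-2\psi(s)$, with the same errors. In this case $2/\zeta\sim4N^2/\pi^2$.

Finally, $e_{K+1}=a(a-1)+o(1)$ by (4). Letting first $\gamma\to0$ and then $j\to\infty$ gives $\sum_{n<N}e_n=E(N,s)+o(1)$. With (3), this is (11).

*Step 4: the derivative.* Put $P_n=p_n/V_n$. By (5) and (15),

$$P_{n+1}=\rho_nP_n+\frac1{V_{n+1}}\Big(1-\mu\sum_{j<n}V_jP_j\Big).$$

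Suppose that $0\le P_j\le2Q_j$ for $j<k\le K$. Summing over $n<k$ and exchanging the order of summation gives

$$|P_k-Q_k|\le2Q_k\sum|\rho_n-1|+2\mu\sum_{j<k}V_jQ_j(Q_k-Q_j).$$

Comparison with integrals shows that $Q_j=O(r_j^{-3})$ if $e_j\le0$, and $Q_K-Q_j=O(r_j^{-3})$ if $e_j\ge0$. In both cases $Q_j(Q_k-Q_j)\le CQ_kr_j^{-3}$. The last term above is therefore at most

$$C\mu Q_k\sum r_j^{-1}=o(Q_k).$$

The induction closes, and $p_n=(1+o(1))V_nQ_n>0$ for $1\le n\le K$.

Now split $\sum V_nQ_n$ into three parts.

- Terms with $e_n<0$ contribute $O(1/\zeta)=o(Q_K)$.
- Terms with $e_n\ge0$ and $n<K-j$ contribute at most $CQ_Ke_{K-j}=Q_K[O(1/j)+o(1)]$.
- In the last $j+1$ terms $Q_n\sim Q_K$, so they contribute $(1+o(1))\,Q_K\sum_{i\le j}a/(s+i)^2$.

Thus $\sum p_n\sim aQ_K\psi'(s)$, and (14) gives (12). ∎

*Proof of Theorem 1.* Along a branch, $E$ increases from

$$E_-(N)=E(N,s_1)=a[\Lambda-\psi(s_0)]$$

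to $E_-(N)+a(a-1)$, up to $o(1)$. The function $\psi'(s)$ is also smallest at the left end. Note that $E_-$ is a positive constant if $\alpha<4$, and $E_-\sim2\ln N$ if $\alpha=4$.

Let $N_\delta$ be the large solution of $\delta N=E_-(N)$. Define $N_c$ by $\kappa\mu N_c^3\psi'(s_1)=2$. Then (7) says that $\delta_c\sim E_-(N_c)/N_c$.

(a) Here $N_\delta\ge(1+\varepsilon)N_c$ for small $\mu$. Put $\eta=\varepsilon/10$. Choose $T=2+a(a-1)/E_-$ if $\alpha<4$, and $T=2$ if $\alpha=4$. Let $Y$ be the interval on which

$$(1-2\eta)N_\delta\le\nu(\zeta)\le2TN_\delta.$$

Take $\gamma$ small and then $D$ large. Then (9) holds from the bottom of $Y$ up to $\zeta=\gamma$.

By (10) and (11), $R(\zeta)\le\zeta-c\mu$ where $\nu\le(1-\eta)N_\delta$, and $R(\zeta)>\zeta$ where $TN_\delta\le\nu\le2TN_\delta$. Every step has size $O(\mu\ell)=O(\gamma\zeta)$, which is too small to cross either of these end zones of $Y$. So $R(Y)\subset Y$, and orbits between $Y$ and $\zeta=\gamma$ descend into $Y$.

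For $\zeta\ge\gamma$ and $y\le0$, the interval $N$ is bounded and $y_n=y+O(\mu)$. The reflection $x\mapsto1+y-x$ conjugates $F(x)=\alpha/(1-x)+y$ to its inverse. Put $\tilde x_n=1+y-x_{N-1-n}$. By (4), up to errors $O(\mu)$,

$$\tilde x_0=1-\alpha\le x_0,\qquad\tilde x_1\le F(\tilde x_0),\qquad\tilde x_{n+1}=F(\tilde x_n)\quad(1\le n\le K).$$

Since $F$ is increasing, $x_n+x_{N-1-n}\ge1+y-O(\mu)$ for all $n<N$. The mean of $x_n+1-\sigma$ is therefore at least $\zeta/2-\delta-O(\mu)\ge\gamma/4$. These orbits descend as well.

On $Y$, (6) and (12) give

$$-R'\ge(1-o(1))\,2(N/N_c)^3-1\ge2(1-3\eta)^3(1+\varepsilon)^3-1\ge1+\varepsilon.$$

We now use the theorems of Lasota–Yorke and Li–Yorke [12,13]. Suppose an interval map is $C^2$ on the closures of finitely many pieces, with $\inf|R'|>1$. Then it has finitely many ergodic absolutely continuous invariant probability measures, their densities are bounded, and almost every orbit is distributed according to one of them. By Lemma 1 this applies to $R|_Y$.

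The bound on the Lyapunov exponent is immediate. The resets that produce a given string of $k$ interspike intervals form an interval of length at most $(1+\varepsilon)^{-k}|Y|$. Since the densities are bounded, this gives the entropy bound.

It remains to check that null sets of $Y$ have null preimages above $Y$. There $R$ is piecewise rational, so it suffices that no piece is constant. Continue the formula of a piece to $y\to\infty$. The terms $\alpha/(1-x_n)$ become negligible, and the remaining linear recursion gives $R(y)/y\to1-O(\mu N)\ne0$.

(b) Now $N_\delta\le N_c/(1+\varepsilon/2)$. Take $\eta$ small compared with $\varepsilon$, and then $\delta_0$ small. The function $\delta N-E_-(N)$ vanishes at $N_\delta$ and changes by less than $\eta$ per unit of $N$. It exceeds $\eta$ at $(1+C\eta)N_\delta$. Hence some integer $N=(1+O(\eta))N_\delta$ satisfies

$$\eta\le\delta N-E_-(N)\le2\eta.$$

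Lemmas 1 and 2 apply on and around $I_N$, where $\zeta\asymp N^{-2}\ge c\mu^{2/3}$. By (11), $R-\zeta$ is positive where $x_K\le0$ and negative near the right end of the branch. So there is a fixed point with $x_K>0$, and at this point $s=s_1+O(\eta)$. Then $A=2(N/N_c)^3(1+O(\eta))$ is below $2-c\varepsilon$, and (6) gives $|R'|<1$. ∎

The estimates are uniform for $\alpha$ in compact subsets of $(2,4)$, so the chaotic parameters contain an open set. The argument for $\alpha=4$ uses only $e_0=o(\sqrt\zeta)$ and $(a-2)\ell\to0$. It therefore also gives chaotic attractors for $|\alpha-4|\le\sqrt\mu$.

## IV. Border Between Spiking and Bursting for $\alpha>4$

The fast map now has a homoclinic bifurcation at $y_h=-1-\alpha/2$. Put

$$\lambda=\alpha/4,\qquad L=\log_\lambda(1/\mu),\qquad\omega=1/(2\lambda-1).$$

Define the increasing functions

$$\mathcal S(w)=2\lambda+2(\lambda-1)\sum_{j\ge0}\frac w{\lambda^j-w},\qquad\mathcal B(w)=\frac1{\lambda-1}\sum_{j\ge0}\frac{\lambda^j}{(\lambda^j-w)^2}.\tag{16}$$

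Let $S=\mathcal S(\omega)$ and $B=\mathcal B(\omega)$. Shifting the index shows that $\mathcal S(\lambda\omega)=S+\alpha/2$.

**Theorem 2.** *Fix $\alpha>4$ and a small $\varepsilon>0$. There are $\sigma_0,C>0$ such that the following holds for all small $\mu$, with an interval $W=W(\sigma,\mu)$ of length at most $\mu^{1+\varepsilon/2}$.*

*(a) Let $N_\pm=2+\lfloor\log_\lambda((2\pm\varepsilon)/(B\mu))\rfloor$. A stable tonic orbit exists if $S/N_-+C\mu\le\sigma\le\sigma_0$. If $0<\sigma\le S/N_+-C\mu$, every tonic orbit has $R'<-1$.*

*(b) Consider an orbit that is reset in $[(y_h+y_f)/2,\,0]$. If $(1+\varepsilon)S/L\le\sigma\le\sigma_0$, it spikes forever, with intervals $O(1/\sigma)$. If $\sigma_{th}+\varepsilon\le\sigma\le(1-\varepsilon)S/L$ and the orbit is never reset in $W$, it alternates forever between trains of $\asymp1/\mu$ spikes and silent phases of length $\asymp1/\mu$.*

*(c) Let $\mu^{1/4}\le\sigma\le\sigma_0$ and $\mathcal N=\{N:S+\varepsilon\le\sigma N\le S+\alpha/2-\varepsilon\}$. Each $N\in\mathcal N$ with $N\le(1-\varepsilon)L$ is the period of a stable tonic orbit. On a compact invariant subset of $W$, $R$ is conjugate to the full shift on the symbols $N\in\mathcal N$ with $N\ge(1+\varepsilon)L$. The symbols are the successive interspike intervals.*

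We have $N_+=N_-$ unless $\log_\lambda(2/(B\mu))$ is within $O(\varepsilon)$ of an integer. Outside these transitions, part (a) locates the onset to within $O(\mu)$.

Use the variables $u=x+1$ and $z=y-y_h$. The reset is at $u=0$, and for $u_n\le1$,

$$u_{n+1}=g(u_n)+z_n,\qquad z_{n+1}=z_n-\mu(u_n-\sigma),\qquad g(u)=\frac{2\lambda u}{2-u}.$$

The coordinate $w(u)=u/(u+2\lambda-2)$ turns $g$ into multiplication by $\lambda$. It satisfies $w(1)=\omega$ and $w(2\lambda)=\lambda\omega$. The fold is at $u_f=\sigma_{th}<0$ and $z_f=(a-2)^2/2$.

Choose a small $d>0$, so that $\lambda_1=g'(-d)>1$ is close to $\lambda$. Next choose a small $b<z_f/4$ such that $g(u)+2b<u$ on $[u_f,-d]$ and $g(1)-2b>1$. Then choose $\sigma_0$ small, and finally $\mu$. Assume $\sigma_{th}+\varepsilon\le\sigma\le\sigma_0$.

Two facts describe the motion away from the homoclinic point.

**(i) Descent.** *If $z\ge b/2$, then $N$ is bounded and $-C\mu(1+z)\le R(z)-z\le-\mu$.*

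Indeed, $u_n\ge0$ gains at least $b/4$ per step until the spike. The peak exceeds $2$, while $\sigma N\le1$. Now apply (3).

**(ii) Silence.** *If $u_n<-d$ and $z_n\le3b/2$, the orbit does not spike before $z$ exceeds $z_f$. For bounded $z_n$, the silence lasts $\asymp1/\mu$ steps, and the next reset is at $z_f+O(\sqrt\mu)$.*

Indeed, $u$ falls below $u_f$ in boundedly many steps. By monotonicity of $g$, it stays there while $z\le z_f$. As long as $u\le u_f+\varepsilon/2$, the variable $z$ grows at a rate $\asymp\mu$. Once $z\ge z_f+\sqrt\mu$, $u$ gains at least $\sqrt\mu$ per step. So $u$ passes $u_f+\varepsilon/2$ while $z_f<z\le z_f+O(\sqrt\mu)$. After that its steps are bounded below, and a reset follows in bounded time.

Next consider orbits that linger near $u=0$. While $-d\le u_j\le1$, induction in (5) gives, for $n\ge1$,

$$q_n\ge-\sqrt\mu\,p_n,\qquad p_{n+1}\ge\lambda_2\,p_n>0,\qquad\lambda_2=\lambda_1-\sqrt\mu.\tag{17}$$

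The inductive step is $q_{n+1}\ge-(\sqrt\mu+\mu)p_n\ge-\sqrt\mu\,p_{n+1}$.

For $n\le n_*=\lfloor\mu^{-1/3}\rfloor$, let $J_n$ be the set of $z\in[-b,b]$ with $-d\le u_j\le1$ for all $j\le n$. During this time $z$ drifts by only $O(\mu^{2/3})$.

The set $J_n$ is nonempty. Resets with $|z|\ge b/2$ leave $[-d,1]$ in bounded time, in the direction of the sign of $z$. An iterate equal to $1$ or $-d$ is followed by an exit on the same side. So the two exit sets are disjoint and open, and they cannot cover $[-b,b]$.

By (17) and induction, $J_n$ is a closed interval of length $O(\lambda_2^{-n})$. Points to its right exit upward by time $n$, and points to its left exit downward. Set

$$W=J_{n_1},\qquad n_1=\lceil(1+2\varepsilon/3)L\rceil.$$

If $d$ is small, then $|W|\le\mu^{1+\varepsilon/2}$.

Lemma 1 applies between $J_{n_*}$ and $b$. Points just to the right of $J_{n_*}$ have $N>n_*$. So whole branches $I_N$ exist for all $N(b)<N\le n_*$. Note that $N(b)$ is large when $b$ is small.

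**Lemma 3.** *Let $z\le b$ lie to the right of $J_{n_*}$. Put $w=w(u_K)$ and $\theta=N[\lambda^{-N}+\mu(1+|\sigma|N)]$. Then $p_K=O(\lambda^K)$ and*

$$R(z)-z=\mu\,[\sigma N-\mathcal S(w)+O(\theta)],\tag{18}$$

$$A=\mu\lambda^{N-2}\,\mathcal B(w)\,(1+O(\theta)).\tag{19}$$

*Along a whole branch, $w$ runs from $\omega-O(\mu)$ to $\lambda\omega+O(\theta)$.*

Note that $\theta$ is as small as desired once $b$ and $\mu$ are small.

*Proof.* Let $Z=\max_{n\le K}|z_n|$. The map $g^{-1}$ contracts $[g(-d),\infty)$ by the factor $1/\lambda_1$. Iterating backward from $u_K$ gives

$$u_{K-j}=g^{-j}(u_K)+O(Z)=\frac{2(\lambda-1)w}{\lambda^j-w}+O(Z).\tag{20}$$

Hence $z_n$ varies by at most $C\mu(1+|\sigma|N+NZ)$ during the passage.

Some $z_n$ is positive, since otherwise $u_K\le0$. Some $z_n$ is at most $C\lambda^{-K}$, since $g(u)\ge\lambda u$ on $[0,1]$. As $\mu N$ is small, it follows that $Z=O(\theta/N)$. Summing (20) and adding $u_{K+1}=2\lambda+O(Z+\mu)$ proves (18). The range of $w$ follows from Lemma 1.

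Put $G_n=\prod_{i<n}g'(u_i)$ and $P_n=p_n/G_n$. Then $P_{n+1}=P_n+q_n/G_{n+1}$. Since $q_n\le1$, the $P_n$ are bounded. By (17), $q_n=1-O(\mu p_n)$. Hence

$$P_n=\sum_{j=1}^n1/G_j+O(\mu n).$$

Let $w_i=\lambda^{i-K}w$. By (20) and the conjugacy,

$$g'(u_i)=\lambda\,\frac{(1-w_i)^2}{(1-w_{i+1})^2}\,(1+O(Z)).$$

The product telescopes to $G_n=\lambda^n(1-w_n)^{-2}(1+O(\theta))$. Therefore

$$p_n=\frac{\lambda^n}{(1-w_n)^2}\left[\frac{1-\lambda^{-n}}{\lambda-1}+O(\theta)\right].$$

Summing over $n\le K$ proves (19). ∎

*Proof of Theorem 2.* Let $\eta$ be small compared with $\varepsilon$, and take $\sigma_0\le\eta$.

(a) Let $N$ be the least integer with $\sigma N\ge S+\eta$, or $N=N_-$ if that is smaller. Then $\sigma N\le S+2\eta$.

In either case $\sigma N-S$ exceeds the error in (18). In the first case this holds because $N\ge S/\sigma_0$ is large. In the second, $\theta=O(\mu N)$ and $\sigma N-S\ge C\mu N$, with $C$ as large as we wish.

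So $R-z$ is positive on the part of $I_N$ where $x_K\le0$, and negative near the right end. There is a fixed point with $x_K>0$ and $w=\omega+O(\eta)$. By (19), $A\le(2-\varepsilon)(1+O(\eta))$, and the fixed point is stable.

Conversely, take any tonic orbit with $0<\sigma\le S/N_+$. We first show that $z_n<b$ on the whole cycle. At the maximum of $z_n$ we have $u_n\ge\sigma>0$. If this maximum were at least $b$, a reset with $z\ge b/2$ would follow in bounded time, contradicting (i).

By (ii), the orbit then never has $u_n<-d$. Its reset lies in $[-b,b]$, and (17) holds up to the spike.

Suppose that $R'\ge-1$. Then $A\le2+o(1)$ by (6). By (17), $N=O(L)$, so Lemma 3 applies. Equation (19) gives $N\le N_+$, and (18) gives

$$\sigma\ge S/N-C(\lambda^{-N}+\mu).$$

The right side decreases in $N$ for large $N$, and $\lambda^{-N_+}=O(\mu)$. Thus $\sigma\ge S/N_+-C\mu$. Enlarging $C$ proves (a).

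(b) Let $\sigma\ge(1+\varepsilon)S/L$. Choose $N$ with $S+\eta\le\sigma N\le S+2\eta$. Then $N\le(1-\varepsilon/4)L$, so $A=o(1)$ on $I_N$. As in (a), $I_N$ contains a fixed point $z^\circ$ with $w=\omega+O(\eta)$. By (6), $R$ increases from $z^\circ$ to the right end of $I_N$.

Since $p_K=O(\lambda^N)$, that end is at distance at least $c\lambda^{-N}\gg\mu$ from $z^\circ$. Beyond it, $R(z)\ge z-C\mu$ by (18) and (i). So orbits above $z^\circ$ stay above $z^\circ$, and their interspike intervals are at most $N$.

Now let $\sigma\le(1-\varepsilon)S/L$. Between $W$ and $b$ we have $N\le n_1+2$, so $\sigma N\le(1-\varepsilon/4)S$. By (18),

$$-C\mu L\le R(z)-z\le-c\mu.$$

Together with (i), this shows that after $\asymp1/\mu$ spikes the orbit is reset either in $W$ or in $[-b,b]$ to the left of $W$. In the second case it exits downward. Fact (ii) then gives a silent phase and a new reset near $z_f$, and the argument repeats.

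(c) For $N\in\mathcal N$ we have $N(b)<N\le n_*$, and $\theta$ is small. By (18), $R-z\ge\varepsilon\mu/2$ on the part of $I_N$ where $x_K\le0$, and $R-z\le-\varepsilon\mu/2$ near its right end. So $I_N$ contains a fixed point with $x_K>0$. If $N\le(1-\varepsilon)L$, then $A=o(1)$ and the fixed point is stable.

If $N\ge(1+\varepsilon)L$, then $I_N\subset W$, and $R'\le-2$ on $I_N$ by (6) and (19). Since $|W|=o(\mu)$, $R$ maps a closed subinterval of $I_N$ monotonically onto $W$. These subintervals are disjoint. Each sequence of symbols therefore determines nested closed intervals that shrink to one point. This gives the conjugacy. ∎

## V. Discussion and Outlook

The results refine the bifurcation diagram of [1] as follows.

| Range | Onset of stable tonic spiking | Behavior below the onset |
|---|---|---|
| $2<\alpha<4$ | $\sigma-\sigma_{th}\sim\delta_c\propto\mu^{1/3}$ | chaotic attractors |
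| $\alpha=4$ | $\sigma\sim\delta_c\propto\mu^{1/3}\ln(1/\mu)$ | chaotic attractors |
| $\alpha>4$ | $\sigma\sim S/\log_{\alpha/4}(1/\mu)$ | bursts and a horseshoe |

One mechanism is behind all three rows. The change of $y$ during a spike depends on the phase at which the discrete orbit samples the upstroke. A long interspike interval makes this phase very sensitive to the preceding reset. The resulting feedback gain $A$ grows like $\mu N^3$ near the fold and like $\mu\lambda^N$ near the homoclinic orbit. Tonic spiking is unstable when $A>2$. The role of high-gain feedback near the homoclinic orbit was suggested in [1]. Theorem 2 quantifies it, and Theorem 1 shows that it also acts where there are no bursts.

The curve $L_{ts}$ depends essentially on $\mu$ and tends to the line $\sigma=0$, but only logarithmically. For $\alpha=6$, the series (16) give $S\approx5.27$ and $B\approx14.6$. At $\mu=10^{-3}$ the expression in Theorem 2(a) is then $S/14\approx0.38$, far from its limiting value.

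The number $\alpha/(2\sigma)$ has two meanings. For a fixed small $\sigma>0$ and $\mu\to0$, roughly that many stable tonic orbits coexist. Below $L_{ts}$, the same family of orbits is unstable and generates a shift on roughly that many symbols. This shift also shows that the exceptional interval $W$ in Theorem 2(b) cannot be omitted.

Several questions remain. The theorems are asymptotic and give no numerical bound on $\mu$. The strip $0<\delta<D\delta_*$, which adjoins the canard regime of [2], is not covered, and the number of invariant measures in Theorem 1 is not determined. For fixed $\alpha>4$ the horseshoe is repelling, so attracting chaos is not proved there. We also do not estimate how many orbits enter $W$. The last two questions require control of the sampling phase through the silent part of a burst.
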